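\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\ep{\varepsilon}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\H{\mathcal H}
\def\I{\mathcal I}
\def\la{\langle}
\def\ra{\rangle}
\def\sv{\mathsf s}
\def\Tr{\operatorname{Tr}}

\begin{document}

\title[The Steklov zeta function in arbitrary topology]{An estimate for the Steklov zeta function in arbitrary topology derived from products of eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jollivet and Sharafutdinov proved that, among smooth simply connected planar domains of given perimeter, the disk minimizes the Steklov zeta function at every real point $s$. We remove the hypothesis of simple connectivity: the zeta function of any smooth bounded planar domain is, on the whole real axis, at least that of the union of disks with the same boundary lengths. For compact oriented surfaces of a given topological type, this inequality holds if and only if the genus is zero or $s\le0$. With a correction given by conformal invariants, it holds in every genus for every real $s$. The proof rests on a logarithmic majorization of the Steklov spectrum. This also determines all test functions that can replace $\lambda^{-s}$, and answers a question of Hersch, Payne and Schiffer.
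\end{abstract}

\maketitle

\section{Introduction}

By a {\it surface} we mean a smooth compact connected oriented two-dimensional Riemannian manifold $\Sigma$ with non-empty boundary $\Gamma$. We write $\gamma$ for its genus, $\Gamma_1,\dots,\Gamma_b$ for its boundary curves and $L_1,\dots,L_b$ for their lengths. Smooth bounded planar domains are surfaces of genus zero. The {\it Dirichlet-to-Neumann operator} $\Lambda$ sends $f\in C^\infty(\Gamma)$ to the outward normal derivative of its harmonic extension. It is self-adjoint for the product $\la f,g\ra=\int_\Gamma f\bar g\,dx$, where $x$ is the positively oriented arc length. Its eigenvalues
$$
0=\lambda_0<\lambda_1\le\lambda_2\le\dots
$$
form the {\it Steklov spectrum} of $\Sigma$.

Put $D=-i\,d/dx$, and let $\mu_1\le\mu_2\le\dots$ be the positive eigenvalues of $|D|$. These are the numbers $2\pi n/L_j$ ($n\ge1$, $1\le j\le b$), each taken twice. They are also the positive Steklov eigenvalues of the disjoint union of round disks of perimeters $L_1,\dots,L_b$. It is known \cite{E,GPPS} that
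\begin{equation}\label{1.1}
\Lambda-|D|\ \text{is a smoothing operator},\qquad \lambda_{k+b-1}=\mu_k+O(k^{-\infty}).
\end{equation}
The {\it zeta function} $\zeta_\Sigma(s)=\sum_{k\ge1}\lambda_k^{-s}$, defined for $\Re s>1$, therefore continues meromorphically to $\C$. With $\zeta_R$ denoting the Riemann zeta function, the difference
\begin{equation}\label{1.2}
Z_\Sigma(s)=\zeta_\Sigma(s)-2\zeta_R(s)\sum_{j=1}^b\Big(\frac{L_j}{2\pi}\Big)^s
=\sum_{k=1}^{b-1}\lambda_k^{-s}+\sum_{k=1}^\infty\big(\lambda_{k+b-1}^{-s}-\mu_k^{-s}\big)
\end{equation}
is entire. For planar domains we prove the following.

\begin{theorem}\label{Th1.1}
Let $\Omega$ be a smooth bounded planar domain with any number $b$ of boundary curves. Then
\begin{equation}\label{1.3}
\zeta_\Omega(s)-2\zeta_R(s)\sum_{j=1}^b\Big(\frac{L_j}{2\pi}\Big)^s\ge0\quad\text{for all}\ s\in\R.
\end{equation}
The inequality is strict unless $\Omega$ is a round disk, or $b=1$ and $s=0$.
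\end{theorem}

The case $b=1$ is the theorem of Jollivet and Sharafutdinov, proved for $|s|\ge1$ in \cite{JS1} and for all real $s$ in \cite{JS2} by means of a nonlinear flow. For $b\ge2$, Jin and Wang \cite[Sections 2--3]{JW} recently obtained \eqref{1.3} in the range $s\le-1$, as part of a more general comparison with surfaces whose holes are filled in. Our proof uses none of these results.

\medskip

Theorem \ref{Th1.1} comes from an identity that holds on every surface. To state it, decompose
$$
L^2(\Gamma)=\C\mathbf 1\oplus V_0\oplus V,
$$
where $V_0$ consists of the locally constant functions with zero integral over $\Gamma$, and $V$ of the functions with zero integral over each $\Gamma_j$. Let $0<\beta_1\le\dots\le\beta_{b-1}$ be the eigenvalues of the form $\la\Lambda f,f\ra$ on $V_0$. They depend only on the conformal structure and on the lengths $L_j$.

For a smooth $f\in V$ there is a unique $\tilde f\in f+V_0$ with $\Lambda\tilde f\in V$. We put $Sf=\Lambda\tilde f$; thus $S=\Lambda|_V$ when $b=1$. By Lemma \ref{L2.2} below, $J=S^{-1/2}DS^{-1/2}$ is an invertible self-adjoint contraction of $V$, and $I-J^2$ has rank at most $2\gamma$. So the eigenvalues of $|J|$ can be listed as
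$$
0<\kappa_1\le\kappa_2\le\dots\le1,\qquad \kappa_k=1\ \text{for}\ k>2\gamma.
$$
They are conformal invariants. For $b=1$, the operator $J$ is similar, up to a factor $\pm i$, to the Hilbert transform of the surface studied by Belishev \cite{Be} and Korikov \cite{Ko}.

We call $\Sigma$ {\it round} if it has a conformal diffeomorphism onto a Euclidean disk which is isometric on the boundary.

\begin{theorem}\label{Th1.2}
For every surface $\Sigma$ there is a continuous function $W\ge0$ on $\R$, equal to zero near $-\infty$ and decaying faster than any exponential at $+\infty$, such that
\begin{equation}\label{1.4}
Z_\Sigma(s)=\sum_{j=1}^{b-1}\beta_j^{-s}+\sum_{k=1}^{2\gamma}(\kappa_k^s-1)\mu_k^{-s}+s^2\int_\R e^{-st}W(t)\,dt\qquad(s\in\C).
\end{equation}
The function $W$ vanishes identically if and only if $\Sigma$ is round. In particular, for real $s$, we have $Z_\Sigma(s)\ge0$ whenever $\gamma=0$ or $s\le0$.
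\end{theorem}

The positivity of $W$ expresses a majorization of the spectrum. Let $\omega_1\le\omega_2\le\dots$ be the non-decreasing rearrangement of
$$
\beta_1,\ \dots,\ \beta_{b-1},\ \mu_1/\kappa_1,\ \mu_2/\kappa_2,\ \dots
$$

\begin{theorem}\label{Th1.3}
For every surface,
\begin{equation}\label{1.5}
\prod_{k=1}^n\lambda_k\le\prod_{k=1}^n\omega_k\quad(n\ge1),\qquad\text{and}\qquad\lim_{n\to\infty}\prod_{k=1}^n\frac{\lambda_k}{\omega_k}=1.
\end{equation}
\end{theorem}

This gives finite versions of \eqref{1.3}, for which smoothness is not needed.

\begin{corollary}\label{C1.4}
For a bounded planar domain with Lipschitz boundary, and for all $n\ge1$ and $s>0$,
\begin{equation}\label{1.6}
\prod_{k=1}^n\lambda_k\le\prod_{k=1}^n\mu_k,\qquad
\sum_{k=1}^n\lambda_k^{-s}\ge\sum_{k=1}^n\mu_k^{-s},\qquad
\sum_{k=1}^n\frac1{\lambda_{2k-1}\lambda_{2k}}\ge\sum_{k=1}^n\frac1{\mu_{2k}^2}.
\end{equation}
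\end{corollary}

For a simply connected domain of perimeter $2\pi$ we get
$$
\lambda_1\lambda_2\cdots\lambda_{2n}\le(n!)^2,\qquad
\frac1{\lambda_1\lambda_2}+\frac1{\lambda_3\lambda_4}+\dots+\frac1{\lambda_{2n-1}\lambda_{2n}}\ge1+\frac1{2^2}+\dots+\frac1{n^2}.
$$
The last inequality answers a question of Hersch, Payne and Schiffer \cite{HPS}, recorded as open by Shi and Yu \cite{SY2}. For such domains, the middle inequality of \eqref{1.6} with $s=1$ goes back to \cite{HPS}, and the range $s\ge1$ follows from it by majorization; see \cite{SY1,SY2}.

Two further theorems show that these results are optimal. The first concerns the topology and the range of $s$.

\begin{theorem}\label{Th1.5}
For real $s\ne0$, let $m_{\gamma,b}(s)$ be the infimum of $Z_\Sigma(s)$ over surfaces of genus $\gamma$ with $b$ boundary curves of total length $2\pi$.

{\rm(1)} If $\gamma=0$ or $s<0$, then $m_{\gamma,b}(s)=0$.

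{\rm(2)} If $\gamma\ge1$ and $s>0$, then $-2\sum_{n=1}^\gamma n^{-s}\le m_{\gamma,b}(s)<0$.
\end{theorem}

The second concerns the test function. Call a function $F$ on $\R$ {\it admissible} if $F'$ is locally Lipschitz and $F''(t)=O(e^{Nt})$ as $t\to+\infty$ for some $N$. By \eqref{1.1}, the series
$$
\Theta_\Sigma(F)=\sum_{k=1}^{b-1}F(\ln\lambda_k)+\sum_{k=1}^\infty\big(F(\ln\lambda_{k+b-1})-F(\ln\mu_k)\big)
$$
converges absolutely. For $F(t)=e^{-st}$ it equals $Z_\Sigma(s)$.

\begin{theorem}\label{Th1.6}
Let $F$ be real and admissible. With no normalization of lengths, the inequality $\Theta_\Sigma(F)\ge0$ holds

{\rm(1)} for all simply connected surfaces if and only if $F$ is convex;

{\rm(2)} for all surfaces of genus zero if and only if $F$ is convex and non-negative;

{\rm(3)} for all surfaces if and only if $F$ is convex, non-negative and non-decreasing.
\end{theorem}

As an application, Corollary \ref{C3.3} shows that $Z_\Sigma''(s)\ge0$ for all $s\le0$ when the boundary has length $2\pi$. For simply connected domains, Jollivet \cite{J} proved this for $s\le-1$ and for $s=0$, and showed that it can fail for $s>0$.

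The use of conjugate harmonic functions in this subject comes from \cite{HPS}. Here it takes the form of the factorization $D=S^{1/2}JS^{1/2}$, with $J$ unitary up to finite rank, to which we apply a multiplicative inequality for singular values. A finite-dimensional analogue of the case $\gamma=0$, $b=1$ is the logarithmic majorization of symplectic eigenvalues by ordinary ones \cite{BJ}.

Section 2 studies $S$ and $J$. Section 3 derives Theorems \ref{Th1.1} and \ref{Th1.2} from Theorem \ref{Th1.3}, which is proved in Section 4. Section 5 contains the examples needed for Theorems \ref{Th1.5} and \ref{Th1.6}.

\section{The Dirichlet-to-Neumann operator and the tangential derivative}

\subsection{An energy identity}

\begin{lemma}\label{L2.1}
For $f\in C^\infty(\Gamma)$ we have $\la(\Lambda\mp D)f,f\ra\ge0$. Equality with the upper sign holds if and only if $f$ extends holomorphically to $\Sigma$.
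\end{lemma}

\begin{proof}
Let $u$ be the harmonic extension of $f$. The densities $|u_z|^2\,d\xi\,d\eta$ and $|u_{\bar z}|^2\,d\xi\,d\eta$ do not depend on the holomorphic coordinate $z=\xi+i\eta$. By the formulas of Green and Stokes,
\begin{align*}
\la\Lambda f,f\ra&=2\int_\Sigma\big(|u_z|^2+|u_{\bar z}|^2\big)\,d\xi\,d\eta,\\
\la Df,f\ra&=-i\int_\Sigma d\bar u\wedge du=2\int_\Sigma\big(|u_z|^2-|u_{\bar z}|^2\big)\,d\xi\,d\eta.
\end{align*}
It remains to add and subtract these equalities.
\end{proof}

\subsection{The operators $S$ and $J$}
On $V_0\oplus V$, write
\begin{equation}\label{2.1}
\Lambda=\begin{pmatrix}A&K^*\\K&\Lambda_V\end{pmatrix}.
\end{equation}
Then $A$ has the eigenvalues $\beta_j$, and
$$
\tilde f=f-A^{-1}K^*f,\qquad S=\Lambda_V-KA^{-1}K^*.
$$
By \eqref{1.1}, $S-|D|$ is smoothing on $V$. Moreover,
$$
\la Sf,f\ra=\la\Lambda\tilde f,\tilde f\ra=\min_{c\in V_0}\la\Lambda(f+c),f+c\ra\ge\lambda_1\|f\|^2.
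$$
So $S$ is positive definite and self-adjoint, with smooth eigenfunctions and discrete spectrum $\sigma_1\le\sigma_2\le\dots$. The forms $\la Sf,f\ra$ and $\la Df,f\ra$, regarded on functions modulo locally constant ones, are conformally invariant. This explains the invariance of the $\kappa_k$.

The operator
$$
R=|D|^{-1/2}S|D|^{-1/2}
$$
on $V$ is bounded, positive and invertible, and $R-I$ is smoothing. Below, $\det$ denotes the Fredholm determinant. It is multiplicative, invariant under similarity and continuous in the trace norm \cite[Chapter 3]{Si}.

\begin{lemma}\label{L2.2}
The operator $J$ is an invertible self-adjoint contraction, $I-J^2$ has rank at most $2\gamma$, and
\begin{equation}\label{2.2}
\det R=\prod_{k=1}^{2\gamma}\kappa_k^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
The operators $S$ and $|D|$ have the same form domain, so $U=|D|^{1/2}S^{-1/2}$ is bounded and invertible on $V$. With $\H=\operatorname{sgn}D$, the operator $J=U^*\H U$ is bounded, self-adjoint and invertible. Lemma \ref{L2.1} applied to $\tilde f$ gives $|\la Df,f\ra|\le\la Sf,f\ra$, that is, $\|J\|\le1$.

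Let $f\in V$ be smooth and let $u$ be the harmonic extension of $\tilde f$. The closed form $*du$ restricts to $(Sf)\,dx$ on $\Gamma$, so its periods along the boundary curves vanish. These curves and $2\gamma$ further cycles generate $H_1(\Sigma)$. Hence, if $f$ satisfies $2\gamma$ linear conditions, then $*du=dv$ for a harmonic function $v$.

On $\Gamma$ we then have $dv/dx=Sf$ and $\Lambda v=-df/dx\in V$. If $g$ is the projection of $v|_\Gamma$ onto $V$, it follows that $v|_\Gamma-\tilde g$ is constant. Thus $Dg=-iSf$ and $Df=iSg$, or
$$
JS^{1/2}f=iS^{1/2}g,\qquad JS^{1/2}g=-iS^{1/2}f.
$$
So $I-J^2$ vanishes on a subspace of codimension at most $2\gamma$ in the dense space $S^{1/2}(V\cap C^\infty)$. By continuity its rank is at most $2\gamma$.

Finally, $UU^*=R^{-1}$ gives $UJ^2U^{-1}=R^{-1}\H R^{-1}\H$. Therefore $\prod_k\kappa_k^2=\det J^2=(\det R)^{-2}$. Since $\det R>0$, this is \eqref{2.2}.
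\end{proof}

\subsection{Products of eigenvalues}
Let $P$ be a positive definite self-adjoint operator with discrete spectrum $p_1\le p_2\le\dots$. If $f_1,\dots,f_n$ are linearly independent vectors in its domain, then
\begin{equation}\label{2.3}
p_1\cdots p_n\le\frac{\det\big(\la Pf_i,f_j\ra\big)}{\det\big(\la f_i,f_j\ra\big)}.
\end{equation}
This follows from the min-max principle, since the right-hand side is the product of the eigenvalues of the compression of $P$ to the span of the $f_i$.

\begin{lemma}\label{L2.3}
Let $Q$ be a second such operator, with eigenvalues $q_1\le q_2\le\dots$, and let $P-Q$ be of trace class. Then
$$
\lim_{n\to\infty}\prod_{k=1}^n\frac{p_k}{q_k}=\det\big(Q^{-1/2}PQ^{-1/2}\big).
$$
\end{lemma}

\begin{proof}
Write $Q^{-1/2}PQ^{-1/2}=I+X$, with $X$ of trace class, and put $d=\det(I+X)=\det(Q^{-1}P)$. Let $\Pi_n$ be the projection onto the first $n$ eigenvectors of $Q$. Inequality \eqref{2.3} for these vectors gives
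$$
\prod_{k=1}^n\frac{p_k}{q_k}\le\det(I+\Pi_nX\Pi_n)\longrightarrow d.
$$
Exchanging $P$ and $Q$, we get $\limsup\prod_{k\le n}q_k/p_k\le\det(P^{-1}Q)=d^{-1}$.
\end{proof}

\section{Proof of Theorems \ref{Th1.1} and \ref{Th1.2}}

In this section we take Theorem \ref{Th1.3} for granted.

\subsection{A trace formula}
Put $x_k=\ln\lambda_k$, $y_k=\ln\omega_k$, and define
$$
W(t)=\sum_{k=1}^\infty\big((t-x_k)_+-(t-y_k)_+\big).
$$
The sum is locally finite, so $W$ is continuous and vanishes near $-\infty$.

\begin{lemma}\label{L3.1}
We have $W\ge0$, and $W(t)=O(e^{-Nt})$ as $t\to+\infty$ for every $N$. For every admissible $F$,
\begin{equation}\label{3.1}
\Theta_\Sigma(F)=\sum_{j=1}^{b-1}F(\ln\beta_j)+\sum_{k=1}^{2\gamma}\Big(F\big(\ln\frac{\mu_k}{\kappa_k}\big)-F(\ln\mu_k)\Big)+\int_\R F''W\,dt.
\end{equation}
\end{lemma}

\begin{proof}
By the first part of \eqref{1.5},
$$
\sum_k(t-x_k)_+=\max_{n\ge0}\sum_{k\le n}(t-x_k)\ge\max_{n\ge0}\sum_{k\le n}(t-y_k)=\sum_k(t-y_k)_+.
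$$
Thus $W\ge0$.

For large $k$ we have $\omega_{k+b-1}=\mu_k$. Hence $x_k-y_k=O(k^{-\infty})$ by \eqref{1.1}, while $x_k$ and $y_k$ are $\ln k+O(1)$. The second part of \eqref{1.5} says that $\sum_k(x_k-y_k)=0$. Since $(t-x)_+=t-x+(x-t)_+$, we obtain
$$
W(t)=\sum_k\big((x_k-t)_+-(y_k-t)_+\big)\le\sum_{k:\ \max(x_k,y_k)>t}|x_k-y_k|,
$$
which gives the decay of $W$.

Fix $t_0<\min(x_1,y_1)$. For $x\ge t_0$,
$$
F(x)=F(t_0)+F'(t_0)(x-t_0)+\int_{t_0}^\infty F''(t)(x-t)_+\,dt.
$$
Take the difference of these equalities for $x_k$ and $y_k$, and sum over $k$. The affine terms sum to zero. Summation and integration can be exchanged because
$$
\sum_k|x_k-y_k|\int_{t_0}^{\max(x_k,y_k)}|F''|\,dt<\infty.
$$
The result is $\sum_k(F(x_k)-F(y_k))=\int F''W\,dt$. By the definition of the $\omega_k$, this is \eqref{3.1}.
\end{proof}

\subsection{Rigidity}

\begin{lemma}\label{L3.2}
If $\lambda_{k+b-1}=\mu_k$ for all sufficiently large $k$, then $\Sigma$ is round.
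\end{lemma}

\begin{proof}
Choose an orthonormal basis $\{e_k\}_{k\ge0}$ of $L^2(\Gamma)$ in which each element is a multiple of some $\exp(2\pi inx/L_j)$ on one curve $\Gamma_j$ and vanishes on the others. Order it so that $|D|e_k=d_ke_k$ with $d_k$ non-decreasing. Then $d_{k+b-1}=\mu_k$ for $k\ge1$. Let $\{\psi_k\}_{k\ge0}$ be an orthonormal basis with $\Lambda\psi_k=\lambda_k\psi_k$, and put $X=\Lambda-|D|$.

The sum of the lowest $n+1$ eigenvalues of an operator is at most the trace of any of its compressions of dimension $n+1$. Applying this to $|D|$ and to $\Lambda$, we get
$$
\sum_{k=0}^n\la X\psi_k,\psi_k\ra\le\sum_{k=0}^n(\lambda_k-d_k)\le\sum_{k=0}^n\la Xe_k,e_k\ra.
$$
Both outer sums tend to $\Tr X$. By hypothesis the middle sum is constant for $n\ge n_0$, so it equals $\Tr X$ for these $n$. Hence $\sum_{k>n_0}\la Xe_k,e_k\ra\le0$. Each term is non-negative by Lemma \ref{L2.1}, so each term is zero.

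Put $w=\exp(2\pi ix/L_1)$. By Lemma \ref{L2.1}, for all large $n$ there is a holomorphic function $f_n$ on $\Sigma$ equal to $w^n$ on $\Gamma_1$ and to zero on the other boundary curves. A non-zero holomorphic function cannot vanish on a boundary curve, so $b=1$.

Comparing boundary values, we find $f_{n+1}^n=f_n^{n+1}$. The meromorphic function $f=f_{n+1}/f_n$ thus satisfies $f^n=f_n$. It is therefore holomorphic, and $f|_\Gamma=w$. By the argument principle, $f$ maps $\Sigma$ biholomorphically onto the unit disk. The map $(L_1/2\pi)f$ is isometric on $\Gamma$.
\end{proof}

\subsection{End of the proof}
Formula \eqref{1.4} is \eqref{3.1} with $F(t)=e^{-st}$. If $\Sigma$ is round, then $\lambda_k=\mu_k=\omega_k$ and $W=0$. Conversely, if $W=0$, then $W''=\sum\delta_{x_k}-\sum\delta_{y_k}=0$ as a distribution. So $\lambda_k=\omega_k$ for all $k$, and Lemma \ref{L3.2} applies. For real $s$, the second sum in \eqref{1.4} is empty if $\gamma=0$ and non-negative if $s\le0$. This proves Theorem \ref{Th1.2}.

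For a planar domain we obtain \eqref{1.3}, with strict inequality if $b\ge2$. If $b=1$ and equality holds at some $s\neq0$, then $W=0$ and $\Omega$ is round. Thus $\Omega$ has a Riemann map $f$ with $|f'|$ constant on $\partial\Omega$. Since $f'$ has no zeros, it is constant, and $\Omega$ is a disk. This proves Theorem \ref{Th1.1}.\hfill$\Box$

\begin{corollary}\label{C3.3}
If $\Gamma$ has total length $2\pi$ and $\Sigma$ is not round, then $Z_\Sigma''(s)>0$ for all $s\le0$.
\end{corollary}

\begin{proof}
The function $F(t)=(t_+)^2e^{-st}$ is admissible, convex, non-negative and non-decreasing, and $F''>0$ on $(0,\infty)$. Since all $\mu_k\ge1$, formulas \eqref{1.2} and \eqref{3.1} give
$$
Z_\Sigma''(s)=\sum_{0<\lambda_k<1}\lambda_k^{-s}\ln^2\lambda_k+\Theta_\Sigma(F)\ge\sum_{0<\lambda_k<1}\lambda_k^{-s}\ln^2\lambda_k+\int_0^\infty F''W\,dt.
$$
Suppose the right-hand side is zero. Then $W=0$ on $(0,\infty)$. Also $\lambda_1\ge1$, so $0\le W(t)\le\sum_k(t-x_k)_+=0$ for $t\le0$. Hence $\Sigma$ is round.
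\end{proof}

\section{Proof of Theorem \ref{Th1.3} and Corollary \ref{C1.4}}

\subsection{Comparison of $S$ with $D$}
Let $\sv_1(X)\ge\sv_2(X)\ge\dots$ be the singular values of a square matrix $X$. The Gelfand--Naimark inequality \cite[Theorem III.4.5]{Bh} states that, for any set $\I$ of $q$ indices,
\begin{equation}\label{4.1}
\prod_{i\in\I}\sv_i(XY)\le\prod_{k=1}^q\sv_k(X)\prod_{i\in\I}\sv_i(Y).
\end{equation}
By taking adjoints, the roles of $X$ and $Y$ on the right can be exchanged.

\begin{lemma}\label{L4.1}
For any set $\I$ of $q$ positive integers, $\ \sigma_1\cdots\sigma_q\le\prod_{i\in\I}\mu_i/\kappa_i$.
\end{lemma}

\begin{proof}
Take $N\ge\max\I$. Let $E\subset V$ be spanned by $N$ orthonormal eigenvectors of $D$ whose eigenvalues have moduli $\mu_1,\dots,\mu_N$. Let $D_E$ be the restriction of $D$ to $E$, and let $G$ be the compression of $S^{-1}$ to $E$. Then
$$
\sv_i(D_E^{-1})=\mu_i^{-1},\qquad \sv_k(G)\le\sigma_k^{-1}.
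$$
The map $Y=S^{-1/2}G^{-1/2}:E\to V$ is an isometry. Since $J^{-1}=S^{1/2}D^{-1}S^{1/2}$, we have
$$
M:=Y^*J^{-1}Y=G^{-1/2}D_E^{-1}G^{-1/2}.
$$
The operator $J^{-1}$ is the sum of an operator of rank at most $i-1$ and one of norm at most $\kappa_i^{-1}$. The same is then true of $M$, so $\sv_i(M)\le\kappa_i^{-1}$. Applying \eqref{4.1} twice to $D_E^{-1}=G^{1/2}MG^{1/2}$, we obtain
$$
\prod_{i\in\I}\mu_i^{-1}\le\prod_{k=1}^q\sv_k(G)\prod_{i\in\I}\sv_i(M)\le\prod_{k=1}^q\sigma_k^{-1}\prod_{i\in\I}\kappa_i^{-1}.\qedhere
$$
\end{proof}

\subsection{Comparison of $\Lambda$ with $S$}

\begin{lemma}\label{L4.2}
For $0\le p\le b-1$ and $q\ge0$, $\ \lambda_1\cdots\lambda_{p+q}\le\beta_1\cdots\beta_p\,\sigma_1\cdots\sigma_q$.
\end{lemma}

\begin{proof}
Let $c_j\in V_0$ and $f_k\in V$ be orthonormal eigenvectors, $Ac_j=\beta_jc_j$ and $Sf_k=\sigma_kf_k$. We apply \eqref{2.3} to $\Lambda$ on $V_0\oplus V$ and to the vectors $c_1,\dots,c_p,\tilde f_1,\dots,\tilde f_q$. Since $\Lambda\tilde f_k=\sigma_kf_k\in V$, the matrix in the numerator is diagonal, with entries $\beta_1,\dots,\beta_p,\sigma_1,\dots,\sigma_q$.

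The denominator does not change if we subtract from each $\tilde f_k$ its projection onto the span of $c_1,\dots,c_p$. This replaces $\tilde f_k$ by $f_k+r_k$, where $r_k\in V_0$ is orthogonal to that span. So the denominator equals $\det(\delta_{kl}+\la r_k,r_l\ra)\ge1$.
\end{proof}

\subsection{Proof of Theorem \ref{Th1.3}}
The list $\omega_1,\dots,\omega_n$ consists of $\beta_1,\dots,\beta_p$ for some $p$, together with $\mu_i/\kappa_i$ for $i$ in some set $\I$ of $n-p$ indices. Lemmas \ref{L4.1} and \ref{L4.2} thus give the inequality in \eqref{1.5}.

To find the limit, apply Lemma \ref{L2.3} on $V_0\oplus V$ to $P=\Lambda$ and $Q=A\oplus|D|$. Their difference is smoothing. With $X=|D|^{-1/2}KA^{-1/2}$, formula \eqref{2.1} gives
$$
Q^{-1/2}PQ^{-1/2}=\begin{pmatrix}I&0\\X&I\end{pmatrix}\begin{pmatrix}I&0\\0&R\end{pmatrix}\begin{pmatrix}I&X^*\\0&I\end{pmatrix}.
$$
The outer factors have determinant one. Therefore, by \eqref{2.2},
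$$
\lim_{n\to\infty}\prod_{k=1}^n\frac{\lambda_k}{q_k}=\det R=\prod_{k=1}^{2\gamma}\kappa_k^{-1},
$$
where the $q_k$ are the numbers $\beta_j$ and $\mu_i$ in non-decreasing order. For large $n$, the product $\prod_{k\le n}\omega_k/q_k$ has the same value. This completes the proof.\hfill$\Box$

\subsection{Proof of Corollary \ref{C1.4}}
On a smooth surface of genus zero we have $\omega_k\le\mu_k$, so the first inequality in \eqref{1.6} follows from \eqref{1.5}.

Now let $\Omega$ be Lipschitz, and take a conformal map $\Phi$ of a smooth planar domain $\Omega_0$ onto $\Omega$. It extends to a homeomorphism of the closures, and it pulls the arc length of $\partial\Omega$ back to $\rho\,dx$ with $\rho\in L^1(\partial\Omega_0)$ (apply \cite[Theorem 6.8]{Po} near each boundary curve). Let $\lambda_k(\rho)$ be the min-max value of
$$
\int_{\Omega_0}|\nabla u|^2\Big/\int_{\partial\Omega_0}|u|^2\rho\,dx
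$$
over $(k+1)$-dimensional subspaces of $C^\infty(\overline{\Omega_0})$. With $\rho_m=\min(\rho,m)$, we have $\lambda_k(\Omega)\le\lambda_k(\rho)\le\lambda_k(\rho_m)$.

Approximate $\rho_m$ in $L^2$ by smooth positive functions $\rho'$. The trace embedding $H^1(\Omega_0)\subset L^4(\partial\Omega_0)$ and the Poincar\'e inequality give
$$
\Big|\int_{\partial\Omega_0}|u|^2(\rho'-\rho_m)\,dx\Big|\le C_m\|\rho'-\rho_m\|_{L^2}\Big(\int_{\Omega_0}|\nabla u|^2+\int_{\partial\Omega_0}|u|^2\rho_m\,dx\Big).
$$
Hence $\lambda_k(\rho')\to\lambda_k(\rho_m)$. The $\lambda_k(\rho')$ are the Steklov eigenvalues of a smooth conformal metric on $\overline{\Omega_0}$, and the $\mu_k$ depend continuously on the boundary lengths. Letting $\rho'\to\rho_m$ and then $m\to\infty$, we obtain the first inequality in \eqref{1.6} for $\Omega$.

Finally, recall the following property of weak majorization \cite[Section II.3]{Bh}. If $a_k$ and $a_k'$ are non-increasing and $\sum_{k\le n}a_k\ge\sum_{k\le n}a'_k$ for all $n$, then $\sum_{k\le n}e^{a_k}\ge\sum_{k\le n}e^{a'_k}$ for all $n$. The other two inequalities follow by taking $a_k=-s\ln\lambda_k$ and $a_k=-\ln(\lambda_{2k-1}\lambda_{2k})$, with the corresponding $a_k'$ built from the $\mu_k$.\hfill$\Box$

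\section{Proof of Theorems \ref{Th1.5} and \ref{Th1.6}}

\subsection{Long cylindrical ends}
Suppose that the curves $\Gamma_j$ have disjoint collars conformally equivalent to flat cylinders $\Gamma_j\times[0,T_j]$, by maps that are isometric on $\Gamma_j$. Imposing Neumann or Dirichlet conditions on the inner ends of the collars gives
\begin{equation}\label{5.1}
|D|\tanh(T|D|)\le\Lambda\le|D|\coth(T|D|).
\end{equation}
Here $T=T_j$ on $L^2(\Gamma_j)$, and the last operator equals $1/T_j$ on constants.

Let $\Sigma_0$ be a surface whose metric is a product near the boundary. Let $\Sigma_T$ be obtained by attaching a flat cylinder of length $T$ to each boundary curve. On $\Sigma_T$, \eqref{5.1} gives $\lambda_k\le1/T$ for $k<b$, and $\lambda_{k+b-1}\le\mu_k\coth(T\mu_k)$ for $k\ge1$. With Theorem \ref{Th1.2}, this shows that
\begin{equation}\label{5.2}
\lim_{T\to\infty}Z_{\Sigma_T}(s)=0\quad\text{for}\ s<0.
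\end{equation}
In positive genus we need the leading term.

\begin{lemma}\label{L5.1}
Let $\Sigma_0$ have genus $\gamma\ge1$ and one boundary curve, of length $2\pi$. Put $\ep=e^{-T}$. There is $c>0$ such that, for every admissible $F$,
$$
\Theta_{\Sigma_T}(F)=4cF'(0)\ep^2+O(\ep^3)\quad\text{as}\ T\to\infty.
$$
\end{lemma}

\begin{proof}
Let $\Lambda_T$ and $R_T$ be the operators $\Lambda$ and $R$ of $\Sigma_T$, acting on $V$. Put $C_T=(R_T-I)(R_T+I)^{-1}$. This operator is smoothing and self-adjoint, and $\|C_T\|<1$.

{\it Step 1: dependence on $T$.} On the attached cylinder, with the outward coordinate $t\in[0,T]$, a harmonic function $u$ on $\Sigma_T$ has zero flux. So, up to a constant,
$$
u=|D|^{-1/2}(p_t-q_t),\qquad p_t=e^{t|D|}p_0,\quad q_t=e^{-t|D|}q_0.
$$
The relation $\partial_tu=\Lambda_tu$ at the level $t$ reads $p_t+q_t=R_t(p_t-q_t)$, or $q_t=C_tp_t$. Comparing $t=0$ with $t=T$, we get
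\begin{equation}\label{5.3}
C_T=QC_0Q,\qquad Q=\ep^{|D|}.
\end{equation}

{\it Step 2: the constant $c$.} Let $\phi_n=(2\pi)^{-1/2}e^{inx}$ and $c=\la C_0\phi_1,\phi_1\ra$. Split $C_0\phi_1=g_++g_-$ into positive and negative frequencies, and put $f=|D|^{-1/2}(\phi_1-C_0\phi_1)$. Since $R_0(I-C_0)=I+C_0$,
$$
\la\Lambda_0f,f\ra=1-\|g_+\|^2-\|g_-\|^2,\qquad \la Df,f\ra=1-2c+\|g_+\|^2-\|g_-\|^2.
$$
By Lemma \ref{L2.1}, $0\le\la(\Lambda_0-D)f,f\ra=2c-2\|g_+\|^2$.

Suppose $c=0$. Then $g_+=0$ and $f$ extends holomorphically to $\Sigma_0$. Close $\Sigma_0$ by the disk $\{1\le|w|\le\infty\}$, with $w=e^{ix}$ on the boundary. Since $f$ is $(2\pi)^{-1/2}w$ plus negative powers of $w$, it extends to the closed surface as a meromorphic function with exactly one pole, which is simple. This is impossible in positive genus. Hence $c>0$.

{\it Step 3: the eigenvalues.} Let $\Pi$ be the projection onto the span of $\phi_{\pm1}$, and put $B=\Pi C_0\Pi$. Since $C_0$ commutes with complex conjugation, $\Tr B=2c$. Write $Q=\ep\Pi+Q'$. From \eqref{5.3} and the inequality $2\ep\|\Pi v\|\|Q'v\|\le\ep^3\|\Pi v\|^2+\ep^{-1}\|Q'v\|^2$, we obtain
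$$
\pm(C_T-\ep^2B)\le\ep^3\Pi+(1+\ep^{-1})Q'^2.
$$
For $\ep^2\le1/2$ we also have
$$
0\le R_T-I-2C_T=2C_T^2(I-C_T)^{-1}\le4C_T^2\le4\ep^2Q^2.
$$
Together these give
$$
\pm(R_T-I-2\ep^2B)\le6\ep^3\Pi+8\ep^{-1}Q'^2.
$$
Thus $\Lambda_T=|D|^{1/2}R_T|D|^{1/2}$ lies between two operators that preserve the eigenspaces of $|D|$. They equal $(1\pm6\ep^3)I+2\ep^2B$ on the first eigenspace, and $n(1\pm8\ep^{2n-1})I$ on the $n$-th one for $n\ge2$. For small $\ep$, the min-max principle yields
$$
\ln\lambda_1,\ \ln\lambda_2=O(\ep^2),\qquad \ln(\lambda_1\lambda_2)=4c\ep^2+O(\ep^3),
$$
and $|\lambda_k/\mu_k-1|\le8\ep^{2\mu_k-1}$ for $k\ge3$. Inserting these estimates into $\Theta_{\Sigma_T}(F)$ proves the lemma.
\end{proof}

\subsection{Small holes}
Let $\Sigma$ be the unit disk or one of the surfaces $\Sigma_T$ of Lemma \ref{L5.1} with $T\ge2$. Its boundary $\Gamma$ has a collar as in \eqref{5.1} with $T_1=1$. Fix $b-1$ points in a flat region outside this collar. Let $\Sigma^\delta$ be obtained by removing the disks of radius $\delta$ about them.

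\begin{lemma}\label{L5.2}
For $s>0$, $\ \limsup_{\delta\to0}Z_{\Sigma^\delta}(s)\le Z_\Sigma(s)$.
\end{lemma}

\begin{proof}
We first recall the standard argument showing that
\begin{equation}\label{5.4}
\liminf_{\delta\to0}\lambda_k(\Sigma^\delta)\ge\lambda_k(\Sigma).
\end{equation}
Take a sequence $\delta\to0$ along which $\lambda_k(\Sigma^\delta)$ tends to a finite limit $\ell$. Take the first $k+1$ eigenfunctions, orthonormal in $L^2(\partial\Sigma^\delta)$, and extend them harmonically into the holes. By scaling, this increases the Dirichlet integrals by at most a fixed factor. The extensions are therefore bounded in $H^1(\Sigma)$, and we may assume that they converge weakly.

The traces on $\Gamma$ converge in $L^2$. The traces on the small circles tend to zero, because $\int_{|z|=\delta}|v|^2\le C\delta|\ln\delta|\,\|v\|_{H^1(\Sigma)}^2$. So the limits are orthonormal in $L^2(\Gamma)$. By weak lower semicontinuity, the Rayleigh quotient on their span is at most $\ell$. This proves \eqref{5.4}.

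Let $N_\delta(r)$ and $N^0_\delta(r)$ count the numbers $\lambda_k$ and $\mu_k$ ($k\ge1$) of $\Sigma^\delta$ that do not exceed $r$. Define $N(r)$ and $N^0(r)$ in the same way for $\Sigma$. By \eqref{1.2},
$$
Z_{\Sigma^\delta}(s)=s\int_0^\infty\big(N_\delta(r)-N_\delta^0(r)\big)r^{-s-1}\,dr,
$$
and similarly for $\Sigma$.

Around the holes, use the collars $\delta\le|z|\le e\delta$. Then \eqref{5.1} holds on $\Sigma^\delta$ with $T_j=L_j/2\pi$ for every $j$. Since $n\tanh n>n-1$, its left half gives $N_\delta-N_\delta^0\le3b$. By \eqref{5.4}, there is $r_0>0$ such that $N_\delta(r)=0$ for $r<r_0$ and all small $\delta$. So the integrand has an integrable upper bound independent of $\delta$.

For fixed $r$, we have $N_\delta^0(r)=N^0(r)$ for small $\delta$, and $\limsup N_\delta(r)\le N(r)$ by \eqref{5.4}. Fatou's lemma finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Th1.5}}
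In case (1), $m_{\gamma,b}(s)\ge0$ by Theorem \ref{Th1.2}. For $s<0$, equality follows from \eqref{5.2}. For $s>0$ and $\gamma=0$, it follows from Lemma \ref{L5.2} applied to the unit disk. Here rescaling $\Sigma^\delta$ to total boundary length $2\pi$ multiplies $Z_{\Sigma^\delta}(s)$ by a factor that tends to one.

In case (2), the condition $\sum L_j=2\pi$ implies $\mu_{2n-1}=\mu_{2n}\ge n$. So \eqref{1.4} gives the lower bound. By Lemma \ref{L5.1},
$$
Z_{\Sigma_T}(s)=-4cs\,\ep^2+O(\ep^3)<0
$$
for large $T$. This settles $b=1$, and Lemma \ref{L5.2} extends the conclusion to every $b$.\hfill$\Box$

\subsection{Proof of Theorem \ref{Th1.6}}
In all three cases, sufficiency is immediate from Lemma \ref{L3.1}. For necessity, note that multiplying all lengths by $e^{-t_0}$ replaces $F(t)$ by $F(t+t_0)$.

{\it Convexity.} We use the weighted ellipses that occur as critical points of Steklov functionals in \cite{Pe}. For $0<q<1$, let $E_q$ be the region bounded by the curve $z=e^{ix}+qe^{-ix}$, with a conformal metric whose boundary length element is $dx$. The function $e^{inx}+q^ne^{-inx}$ is a polynomial in $z$. The Cauchy--Riemann equations for this polynomial give
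$$
\Lambda\cos nx=n\,\frac{1-q^n}{1+q^n}\cos nx,\qquad \Lambda\sin nx=n\,\frac{1+q^n}{1-q^n}\sin nx.
$$
With $h_n=\ln\frac{1+q^n}{1-q^n}$, it follows that
$$
\Theta_{E_q}(F)=\sum_{n\ge1}\big(F(\ln n+h_n)+F(\ln n-h_n)-2F(\ln n)\big).
$$
If $F''(0)$ exists, this is $4q^2F''(0)+o(q^2)$ as $q\to0$. By scaling, the inequality for all simply connected surfaces forces $F''\ge0$ almost everywhere.

{\it Non-negativity.} The flat cylinder of length $2T$ and circumference $2\pi/m$ has the positive eigenvalue $1/T$ and the double eigenvalues $mn\tanh(mnT)$ and $mn\coth(mnT)$, $n\ge1$. As $m\to\infty$, the sum $\Theta_\Sigma(F)$ tends to $F(-\ln T)$. So the inequality in genus zero forces $F\ge0$.

{\it Monotonicity.} By Lemma \ref{L5.1} and scaling, the inequality for all surfaces forces $F'\ge0$.\hfill$\Box$

\section{Concluding remarks}

For small $q$, the surfaces $E_q$ satisfy $\lambda_{2n-1}\lambda_{2n}=n^2$ for every $n$. Thus the product inequality in \eqref{1.5} can be an equality for all even $n$ on a surface that is not round. For a simply connected surface that is not round, \eqref{1.4} shows that $s^{-2}Z_\Sigma(s)$ is the Laplace transform of a non-negative function. It is therefore positive and logarithmically convex on $\R$.

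\medskip

Differentiating \eqref{1.4} at zero gives
$$
Z_\Sigma'(0)=\sum_{k=1}^{2\gamma}\ln\kappa_k-\sum_{j=1}^{b-1}\ln\beta_j.
$$
So the lower bound obtained by dropping the integral in \eqref{1.4} is exact to first order at $s=0$. For $\gamma=0$ and $b=1$, this is the identity of Edward and Wu \cite{EW}. For other expressions of the determinant of $\Lambda$, see \cite{GG} and, in connection with the Hilbert transform for $b=1$, \cite{KK}.

\medskip

Orientability cannot be dropped from Theorem \ref{Th1.2}. Consider the flat M\"obius band obtained from $[-T,T]\times(\R/2\pi\mathbb Z)$ by identifying $(t,x)$ with $(-t,x+\pi)$. Its positive eigenvalues are $n\coth nT$ for odd $n$ and $n\tanh nT$ for even $n$, each double. Take $e^{-2T}=(3/5)^p$ and let $p\to\infty$. The terms with $n=2$ dominate in \eqref{1.2}, and $Z(-p)\sim-4p\,(18/25)^p<0$.

\medskip

Two questions are left open. We do not determine the negative number $m_{\gamma,b}(s)$ for $\gamma\ge1$ and $s>0$. Nor do we determine the set of $s$ for which $Z_\Sigma(s)\ge0$ holds on all non-orientable surfaces.

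\begin{thebibliography}{GPPS}

\bibitem[Be]{Be} M.~I. Belishev, The Calder\'on problem for two-dimensional manifolds by the BC-method, SIAM J. Math. Anal. 35 (2003), 172--182.

\bibitem[Bh]{Bh} R. Bhatia, {\it Matrix Analysis}, Springer, 1997.

\bibitem[BJ]{BJ} R. Bhatia and T. Jain, On symplectic eigenvalues of positive definite matrices, J. Math. Phys. 56 (2015), 112201.

\bibitem[E]{E} J. Edward, An inverse spectral result for the Neumann operator on planar domains, J. Funct. Anal. 111 (1993), 312--322.

\bibitem[EW]{EW} J. Edward and S. Wu, Determinant of the Neumann operator on smooth Jordan curves, Proc. Amer. Math. Soc. 111 (1991), 357--363.

\bibitem[GPPS]{GPPS} A. Girouard, L. Parnovski, I. Polterovich and D. Sher, The Steklov spectrum of surfaces: asymptotics and invariants, Math. Proc. Cambridge Philos. Soc. 157 (2014), 379--389.

\bibitem[GG]{GG} C. Guillarmou and L. Guillop\'e, The determinant of the Dirichlet-to-Neumann map for surfaces with boundary, Int. Math. Res. Not. (2007); arXiv:math/0701727.

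\bibitem[HPS]{HPS} J. Hersch, L.~E. Payne and M.~M. Schiffer, Some inequalities for Stekloff eigenvalues, Arch. Rational Mech. Anal. 57 (1975), 99--114.

\bibitem[JW]{JW} Y. Jin and Z. Wang, The Steklov determinant and compactness of isospectral planar domains, arXiv:2608.22330.

\bibitem[J]{J} A. Jollivet, Convexity properties of the difference over the real axis between the Steklov zeta functions of a smooth planar domain with $2\pi$ perimeter and of the unit disk, arXiv:2008.09476.

\bibitem[JS1]{JS1} A. Jollivet and V. Sharafutdinov, An inequality for the Steklov spectral zeta function of a planar domain, J. Spectr. Theory 8 (2018), 271--296.

\bibitem[JS2]{JS2} A. Jollivet and V. Sharafutdinov, An estimate for the Steklov zeta function of a planar domain derived from a first variation formula, arXiv:2004.01779.

\bibitem[Ko]{Ko} D. Korikov, Determination of period matrix of double of surface with boundary via its DN map, arXiv:2501.10595.

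\bibitem[KK]{KK} D. Korikov and A. Kokotov, The determinant of the Dirichlet-to-Neumann map for a surface with boundary and periods of holomorphic differentials on its double, arXiv:2608.09737.

\bibitem[Pe]{Pe} R. Petrides, Isoperimetric inequalities involving Steklov eigenvalues on surfaces, arXiv:2508.10721.

\bibitem[Po]{Po} Ch. Pommerenke, {\it Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem[SY1]{SY1} Y. Shi and C. Yu, Trace and inverse trace of Steklov eigenvalues, J. Differential Equations 261 (2016), 2026--2040.

\bibitem[SY2]{SY2} Y. Shi and C. Yu, Trace and inverse trace of Steklov eigenvalues II, arXiv:1602.06641.

\bibitem[Si]{Si} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\end{thebibliography}

\end{document}
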